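\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\I}{\mathcal I}
\newcommand{\ib}{\overline{\mathcal I}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ol}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\demo}{\noindent\textit{Proof: }}
\newcommand{\rema}{\noindent\textit{Remark: }}
\newcommand{\cqfd}{\hfill$\square$\medskip}

\begin{document}
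\title{Compactifications of a building and foldings of its apartments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{R\'esum\'e}\end{center}
On d\'etermine toutes les compactifications d'un appartement qui se prolongent \`a l'immeuble. Pour un immeuble \'epais localement fini de type quelconque, ce sont celles sur lesquelles les pliages agissent contin\^ument, et le prolongement est unique. On en d\'eduit la classification des compactifications \'equivariantes sous un groupe fortement transitif. On montre aussi que, dans tout immeuble de rang fini, deux galeries minimales infinies finissent dans un m\^eme appartement.

\begin{center}\textbf{Abstract}\end{center}
We determine all the compactifications of an apartment that extend to the building. For a thick locally finite building of any type, they are those on which the foldings act continuously. The extension is then unique, with no group assumed to act. This classifies the compactifications that are equivariant under a strongly transitive group, and in particular those of the Bruhat--Tits buildings over local fields. We also show that, in every building of finite rank, two infinite minimal galleries end in a common apartment.

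\tableofcontents

\section{Introduction}

We solve the following problem: given a compactification of one apartment of a building, decide whether it extends to the building, and in how many ways.

Charignon \cite{Cha} treated the case where the building is affine and locally finite and the apartment is compactified by a fan invariant under the Weyl group. He constructed a compact extension and showed that its boundary is a union of affine buildings. He proved uniqueness when the building comes from a valued root datum. His family contains the compactifications of \cite{Lan,GR,Wer,RTW,Chan}; this approach is developed further in \cite{Rou}. Other compactifications have been built by separate methods: the combinatorial ones for buildings of any type \cite{CL}, the Martin ones for affine buildings \cite{RT}, and those given by horofunctions of polyhedral norms \cite{Bri,CKS}. Each of these works deals with a particular family.

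Here the type of the building $\I$ and the compactification $\Sb$ of its model apartment $\Sigma$ are both arbitrary. An \emph{extension} of $\Sb$ is a Hausdorff space containing $\I$ densely, in which the closure of each apartment is a copy of $\Sb$ depending continuously on the apartment (Definition \ref{def:ext}).

\begin{mainthm}\label{main}
Let $\I$ be a building of finite rank, with Weyl group $W$, and let $\Sb$ be any compactification of $\Sigma$.
\begin{enumerate}
\item $\Sb$ has an extension to $\I$ if and only if it satisfies the following condition.
\begin{itemize}
\item[\textup{(F)}] The action of $W$ extends to $\Sb$. Moreover, if a simple reflection $s$ is the type of a panel of $\I$ with at least three chambers, then $s$ fixes every point of $\Sb$ adherent to both sides of its wall.
\end{itemize}
For a thick building, \textup{(F)} says that the foldings of $\Sigma$ extend continuously to $\Sb$.
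\item If \textup{(F)} holds and $\I$ is locally finite, the extension $\ib$ is unique, and it is compact. Any two of its points lie in the closure of one apartment, and the retractions extend continuously to it.
\item Let $\I$ be locally finite, and let $G$ be a closed group of type-preserving automorphisms, strongly transitive on the complete apartment system. Then $\Sb\mapsto\ib$ is a bijection, preserving domination in both directions, from the compactifications of $\Sigma$ satisfying \textup{(F)} to the compactifications of $\I$ on which $G$ acts continuously.
\end{enumerate}
\end{mainthm}

The space $\ib$ is a subspace of a product of copies of $\Sb$, one for each chamber, and its coordinates are the retractions. This is analogous to the use of projections in \cite{CL}. Its compactified apartments satisfy the incidence axioms of a building. In the affine case, the boundary is a disjoint union of affine buildings whenever the translations act continuously on $\Sb$ with connected stabilizers. This covers the fans, for which we obtain uniqueness also in exotic buildings. It also covers the horofunction compactifications of all invariant norms, polyhedral or not. Uniqueness fails if one drops either local finiteness or continuity in the apartment. Non-discrete buildings are not considered.

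Uniqueness rests on a result of independent interest: in a building of finite rank, two infinite minimal galleries have tails in a common apartment (Theorem \ref{th:two}). The affine case is \cite[\S4.5]{Cha}, where the proof uses the finiteness of the vectorial Weyl group. We use instead a bound found by Chen and Hu \cite{CH} in their work on Lusztig's $a$-function, of which we include a short proof.

Section \ref{s:datum} discusses condition (F) and gives examples. Section \ref{s:general} contains the combinatorial results. The space $\ib$ is constructed in Section \ref{s:constr}, and its topology is studied in Section \ref{s:top}. Section \ref{s:uniq} proves uniqueness, completes the proof of Theorem \ref{main} and makes the comparison with earlier constructions. Section \ref{s:descr} describes the boundary.

\section{The initial datum}\label{s:datum}

\subsection{Conventions and notation}

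Fix a Coxeter system $(W,S)$ with $S$ finite and length function $\ell$. A building of this type is a set $\C$ of chambers with a Weyl distance $\delta:\C\times\C\to W$; see \cite[ch.~5]{AB}. We put $\dist=\ell\circ\delta$, and write $[c,d]$ for the set of chambers lying on minimal galleries from $c$ to $d$. The group $W$ is itself a building, with $\delta(u,v)=u^{-1}v$. An \emph{isometry} is a map preserving $\delta$, and a \emph{chart} is an isometry $\phi:W\to\C$. The \emph{apartments} are the images of the charts. We use the following standard facts.
\begin{itemize}
\item[(B1)] If $\delta(c',c)=s\in S$ and $\delta(c,d)=w$, then $\delta(c',d)\in\{w,sw\}$, and $\delta(c',d)=sw$ if $\ell(sw)>\ell(w)$. The equality $\delta(c,e)=\delta(c,d)\delta(d,e)$ holds if $d\in[c,e]$. It also holds if the length of this product is the sum of the lengths of its factors.
\item[(B2)] An apartment containing $c$ and $d$ contains $[c,d]$. Every isometry from a subset of $W$ to $\C$ extends to a chart \cite[Theorem 3.6]{Ron}.
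\end{itemize}
The \emph{retraction} centred at $c$ is $\rho_c=\delta(c,\cdot):\C\to W$. Thus $\rho_{\phi(u)}\phi$ is left multiplication by $u^{-1}$. By (B2), a set of chambers on which $\rho_c$ is an isometry lies in an apartment. The set $\A$ of charts has the topology of pointwise convergence, $\C$ being discrete. We put $\A_c=\{\phi\in\A\mid\phi(1)=c\}$.

The \emph{roots} are the subsets $w\alpha_s$ of $W$, where $\alpha_s=\{u\mid\ell(su)>\ell(u)\}$. The complement of a root $\alpha$ is a root $-\alpha$. The pair $\{\alpha,-\alpha\}$ is a \emph{wall}, and $r_\alpha$ is its reflection. The set $[u,v]$ is the intersection of the roots containing $u$ and $v$.

To realize the building, fix a compact Hausdorff space $K$ with closed subsets $(K_s)_{s\in S}$. We assume that $W_k=\langle s\mid k\in K_s\rangle$ is finite for all $k\in K$, and trivial for some $k$. Let $\I$ be the quotient of $\C\times K$ in which $(c,k)$ and $(d,k)$ are identified when $\delta(c,d)\in W_k$. Let $\Sigma$ be the corresponding quotient of $W\times K$, with the quotient topology; it is locally compact and Hausdorff \cite[ch.~5 and 18]{Dav}. For an affine building we take for $K$ a closed alcove, so that $\Sigma$ is a Euclidean space. Other choices give the Davis realization, or the set $\C$ itself.

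Charts and retractions induce maps $\Sigma\to\I$ and $\I\to\Sigma$. The retractions separate the points of $\I$, and we give $\I$ the coarsest topology making them continuous. For an affine building this is the metric topology. For a locally finite building it is the usual quotient topology, because for that topology the retractions are continuous and proper.

Let $\Sb$ be a compactification of $\Sigma$, that is, a compact Hausdorff space containing $\Sigma$ as a dense, hence open, subspace. For $E\subset W$, we write $\ol E$ for the closure in $\Sb$ of the union of the chambers of $E$. Thus $\Sb=\ol\alpha\cup\ol{-\alpha}$ for every root $\alpha$.

\subsection{Extensions and foldings}

\begin{defin}\label{def:ext}
An extension of $\Sb$ to $\I$ is a Hausdorff space $Y$ containing $\I$ as a dense subspace, such that:
\begin{itemize}
\item[\textup{(E1)}] every chart $\phi$ extends to a continuous injection $\phi_Y:\Sb\to Y$;
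\item[\textup{(E2)}] the map $\A\times\Sb\to Y$, $(\phi,a)\mapsto\phi_Y(a)$, is continuous.
\end{itemize}
\end{defin}

Call $s\in S$ \emph{thick} if some $s$-panel of $\I$ has at least three chambers. Condition (F) says that $W$ acts on $\Sb$ by homeomorphisms, and that every thick $s$ fixes $\ol{\alpha_s}\cap\ol{-\alpha_s}$ pointwise.

The \emph{folding} $f_\alpha:\Sigma\to\Sigma$ is the identity on $\alpha$ and equals $r_\alpha$ on $-\alpha$. We call $\Sb$ \emph{foldable} if all foldings extend continuously to it.

\begin{lem}\label{lem:fold}
$\Sb$ is foldable if and only if the action of $W$ extends to $\Sb$ and $r_\alpha$ fixes $\ol\alpha\cap\ol{-\alpha}$ pointwise for every root $\alpha$. Hence foldability implies \textup{(F)}, and is equivalent to it if $\I$ is thick.
\end{lem}
\demo Under the stated condition, the identity on $\ol\alpha$ and $r_\alpha$ on $\ol{-\alpha}$ glue to an extension of $f_\alpha$. Conversely, extensions of $f_\alpha$ and $f_{-\alpha}$ are both the identity on $\ol\alpha\cap\ol{-\alpha}$. So $f_{-\alpha}$ on $\ol\alpha$ and $f_\alpha$ on $\ol{-\alpha}$ glue to an extension of $r_\alpha$ which fixes this intersection. Finally, every root is a translate of some $\alpha_s$.\cqfd

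\subsection{Examples}\label{ss:ex}

The Stone--\v Cech compactification of $\Sigma$ is foldable. So is the join of any family of foldable compactifications. In the next three examples $\Sigma$ is Euclidean, with translation group $V$.

\medskip\noindent\textbf{Fans.}
Let $\Sb$ be defined by an invariant partition of $V$ into relatively open convex cones, as in \cite[\S3]{Cha}. A point $a$ is given by a cone $\vec f$ of the partition and a point $u\in\Sigma$ modulo the span of $\vec f$. It has a basis of neighbourhoods whose traces on $\Sigma$ are the sets $u+v+\vec f+U$, where $v\in\vec f$ and $U$ is a ball around $0$. The group $W$ acts on $\Sb$.

Suppose $a\in\ol\alpha\cap\ol{-\alpha}$, and let $\lambda$ be an affine function defining the wall. Each of the above sets meets both closed half-spaces. So the linear part $\vec\lambda$ is neither everywhere positive nor everywhere negative on $\vec f$, and it vanishes at some point of $\vec f$. Hence the linear part of $r_\alpha$ preserves $\vec f$. If $\vec\lambda$ vanishes on all of $\vec f$, then $\lambda(u)=0$, so $r_\alpha u=u$. Otherwise the span of $\vec f$ contains the normal to the wall, hence the vector $r_\alpha u-u$. In both cases $r_\alpha a=a$, so $\Sb$ is foldable.

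\medskip\noindent\textbf{Norms.}
Let $\nu$ be a norm on $V$, possibly asymmetric, which is invariant under the linear parts of $W$. The horofunction compactification $\Sb_\nu$ is the closure in $C(\Sigma)/\R$ of the classes of the functions $x\mapsto\nu(p-x)$, for $p\in\Sigma$; see \cite[\S4]{CKS}. The group $W$ acts on it.

Let $r=r_\alpha$. If $x$ and $p$ lie on the same side of the wall, then $p-x$ lies on the segment from $p-rx$ to $rp-x$. These two vectors have the same norm, so $\nu(p-x)\le\nu(p-rx)$. Hence a function $h$ representing a point of $\ol\alpha$ satisfies $h(x)\le h(rx)$ for $x$ on the side $\alpha$. A function representing a point of $\ol{-\alpha}$ satisfies the reverse inequality. A point of both sets is therefore fixed by $r$, and $\Sb_\nu$ is foldable.

\medskip\noindent\textbf{A compactification that does not extend.}
Suppose $\dim\Sigma\ge2$, and let $\Sb$ be the projective completion of $\Sigma$. The group $W$ acts on it. A direction that is neither parallel nor normal to a wall is adherent to both sides of that wall, but is not fixed by the reflection. So this compactification extends to no thick building.

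\section{General results on buildings}\label{s:general}

This section is purely combinatorial, and the building need not be locally finite.

\subsection{Three apartments along a wall}

The following configuration is classical.

\begin{lem}\label{lem:tripod}
Let $\phi$ be a chart. Let $e$ be a chamber of the $s$-panel of $\phi(1)$, different from $\phi(1)$ and $\phi(s)$. There are charts $\phi_1,\phi_2\in\A_e$ such that
\[\phi=\phi_1s\ \text{ on }\alpha_s,\qquad \phi=\phi_2\ \text{ on }-\alpha_s,\qquad \phi_1=\phi_2\ \text{ on }\alpha_s.\]
\end{lem}
\demo For $u\in\alpha_s$, (B1) gives $\delta(e,\phi(u))=\delta(e,\phi(su))=su$. So the map sending $1$ to $e$, and $su$ to $\phi(u)$ for $u\in\alpha_s$, is an isometry. Extend it to a chart $\phi_1$. Define $\phi_2$ to be $\phi_1$ on $\alpha_s$ and $\phi$ on $-\alpha_s$.

By (B1), $\phi_2$ is a chart provided $\delta(\phi_2(u),\phi_2(ut))=t$ for all $u\in W$ and $t\in S$. The only case to check is $u\in\alpha_s$ and $ut=su$. The chambers $\phi_1(u)$ and $\phi(su)$ are then both $t$-adjacent to $\phi_1(su)=\phi(u)$. They are distinct, since their Weyl distances from $e$ are $u$ and $su$.\cqfd

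\subsection{The retraction of an apartment}

The next lemma refines the subdivision of an apartment used in \cite[\S4.3]{Cha}. Let $\G_n$ be the set of maps $\rho_c\phi:W\to W$ with $\dist(c,\phi(1))\le n$. Note that $\G_0=\{\mathrm{id}\}$.

\begin{lem}\label{lem:rec}
For every $g\in\G_{n+1}\setminus\G_n$ there is $s\in S$ such that one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $g=g_1s$ with $g_1\in\G_n$;
\item[\textup{(b)}] $s$ is thick, $g=g_1s$ on $\alpha_s$ and $g=g_2$ on $-\alpha_s$, where $g_1,g_2\in\G_n$ agree on $\alpha_s$.
\end{itemize}
Moreover, for each chamber $c$, the map $\phi\mapsto\rho_c\phi$ is locally constant on $\A$.
\end{lem}
\demo Write $g=\rho_c\phi$. Let $e$ be a chamber adjacent to $\phi(1)$ and closer to $c$, and let $s$ be the type of this adjacency. If $e=\phi(s)$, take $g_1=\rho_c\phi s$. Otherwise apply Lemma \ref{lem:tripod} and take $g_i=\rho_c\phi_i$.

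By induction each $\G_n$ is finite. So its elements are distinguished by their restrictions to some finite set $B\subset W$ containing $1$. If $\dist(c,\phi(1))\le n$ and $\psi=\phi$ on $B$, it follows that $\rho_c\psi=\rho_c\phi$.\cqfd

\subsection{Branchings of a minimal gallery}

Two walls \emph{cross} if the four sets $\pm\alpha\cap\pm\alpha'$ are non-empty. Since $S$ is finite, there is an integer $N$ bounding the size of every family of pairwise crossing walls. This is a theorem of Niblo and Reeves \cite{NR}.

A gallery $c_0,\dots,c_n$ \emph{branches at step $i$} relative to a chamber $d$ if $\delta(c_i,d)=\delta(c_{i+1},d)$. The following bound is due to Chen and Hu \cite[Theorems 1.4 and 1.5]{CH}, who state it in terms of Hecke algebras. The idea of producing one more crossing wall at each branching is theirs. We carry it out with antichains of roots.

\begin{prop}\label{prop:branch}
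A minimal gallery branches at most $N$ times relative to any chamber $d$.
\end{prop}
\demo Put $x_i=\delta(c_0,c_i)$ and $y_i=x_i\delta(c_i,d)$. The $x_i$ form a minimal gallery of $W$ starting at $1$. Let $D_i$ be the set of roots containing $x_i$ but neither $1$ nor $y_i$, ordered by inclusion. Incomparable elements of $D_i$ have crossing walls, so an antichain of $D_i$ has at most $N$ elements. It suffices to show that the largest size of an antichain never decreases with $i$, and increases at each branching.

Let $\beta$ be the root containing $x_i$ but not $x_{i+1}$, and put $r=r_\beta$. Since $1\in\beta$, we have $\beta\notin D_i$. So every root of $D_i$ contains $x_{i+1}=rx_i$. If there is no branching at step $i$, then $y_{i+1}=y_i$ and $D_i\subset D_{i+1}$.

Suppose there is a branching. Then $y_i\notin\beta$ by (B1), and $y_{i+1}=ry_i\in\beta$. For $\alpha\in D_i$, both $\alpha$ and $r\alpha$ contain $x_i$ and $x_{i+1}$. View roots as linear forms on the Tits cone. Then $r\alpha-\alpha$ is a multiple of $\beta$, so it has constant sign on the side $\beta$. We can therefore write
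\[\{\alpha,r\alpha\}=\{\alpha^-,\alpha^+\}\quad\text{with}\quad\alpha^-\cap\beta\subset\alpha^+\cap\beta.\]
The chambers $1$ and $ry_i$ lie in $\beta$, with $1\notin\alpha$ and $ry_i\notin r\alpha$. So $\alpha^-$ contains neither of them, and $\alpha^-\in D_{i+1}$.

Let $Q$ be an antichain of $D_i$. For $\alpha\in Q$, put
\[f(\alpha)=\begin{cases}\alpha&\text{if }r\alpha\in Q,\\ \alpha^+&\text{if $r\alpha$ is strictly contained in a member of }Q,\\ \alpha^-&\text{otherwise.}\end{cases}\]
The first two cases exclude each other. In both of them $r\alpha$ contains neither $1$ nor $y_i$, so that $\alpha$ and $r\alpha$ both belong to $D_{i+1}$. Thus $f(Q)\subset D_{i+1}$.

Suppose $f(\alpha)\subset f(\alpha')$ with $\alpha\ne\alpha'$. As $Q$ is an antichain, $f$ moves exactly one of the two roots, and so $r\alpha\subset\alpha'$. This inclusion is strict, since otherwise neither root would be moved. Hence $f(\alpha)=\alpha^+$. Also $r\alpha'$ strictly contains $\alpha$, so it lies in no member of $Q$, and $f(\alpha')=\alpha'^-$. We obtain
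\[\alpha^-\cap\beta\ \subset\ \alpha^+\cap\beta\ \subset\ \alpha'^-\cap\beta\ \subset\ \alpha'^+\cap\beta.\]
In particular $\alpha\cap\beta\subset\alpha'$ and $r\alpha\cap\beta\subset r\alpha'$. The second inclusion says that $\alpha\cap-\beta\subset\alpha'$. So $\alpha\subset\alpha'$, a contradiction. Hence $f(Q)$ is an antichain of the same size as $Q$.

Finally, $-\beta$ belongs to $D_{i+1}$. It does not contain $f(\alpha)$, because $x_i\in f(\alpha)$. It is not contained in $f(\alpha)$, because it contains the chambers $y_i\notin\alpha$ and $r\notin r\alpha$. So $f(Q)\cup\{-\beta\}$ is an antichain of $D_{i+1}$ with $|Q|+1$ elements.\cqfd

\subsection{Two minimal galleries in one apartment}

A \emph{ray} is a sequence of chambers $(c_i)_{i\in\N}$ which is either constant or a minimal gallery. Its \emph{tails} are the sets $\{c_i\mid i\ge i_0\}$. Let $(d_j)$ be a ray and $c$ a chamber. There is an index $j(c)$ such that
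\begin{equation}\label{eq:tail}
d_j\in[c,d_{j'}],\quad\text{hence}\quad\delta(c,d_{j'})=\delta(c,d_j)\delta(d_j,d_{j'}),\qquad\text{for }j(c)\le j\le j'
\end{equation}
(compare \cite[Lemma 2.2]{Mar}). Indeed, if the ray is not constant, the integers $\dist(c,d_j)-j$ are non-increasing and bounded below, so they are eventually constant.

\begin{thm}\label{th:two}
In a building of finite rank, any two rays have tails contained in a common apartment.
\end{thm}
\demo Let $(c_i)$ and $(d_j)$ be the rays. By \eqref{eq:tail}, $\rho_c$ is an isometry on $\{c\}\cup\{d_j\mid j\ge j(c)\}$ for every chamber $c$. This settles the case where one ray is constant, so assume that neither is.

By \eqref{eq:tail} again, for fixed $i$ the equality $\delta(c_i,d_j)=\delta(c_{i+1},d_j)$ either holds for all large $j$ or fails for all large $j$. By Proposition \ref{prop:branch}, the first alternative occurs for at most $N$ indices $i$. After removing an initial segment of $(c_i)$, we may assume that it never occurs.

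Let $i\ge0$ and $j\ge j(c_0)$. Choose $j'\ge j$ so large that $c_0,\dots,c_i$ does not branch relative to $d_{j'}$. Then $\delta(c_i,d_{j'})=\delta(c_i,c_0)\delta(c_0,d_{j'})$, so some apartment contains $c_0$, $c_i$ and $d_{j'}$. This apartment contains $d_j\in[c_0,d_{j'}]$. Therefore
\[\delta(c_i,d_j)=\delta(c_i,c_0)\delta(c_0,d_j).\]
So $\rho_{c_0}$ is an isometry on $\{c_i\mid i\ge0\}\cup\{d_j\mid j\ge j(c_0)\}$, and (B2) concludes.\cqfd

\begin{cor}\label{cor:two}
Let $\phi,\psi$ be charts and $\Gamma,\Delta$ rays in $W$. There are a chart $\chi$ and $w\in W$ such that $\chi=\phi$ on a tail of $\Gamma$ and $\chi w=\psi$ on a tail of $\Delta$.
\end{cor}
\demo Take an apartment containing tails of $\phi(\Gamma)$ and $\psi(\Delta)$. A chart onto it that agrees with $\phi$ at one chamber of the first tail agrees with $\phi$ on that whole tail. The same holds for $\psi$, and two charts with the same image differ by an element of $W$.\cqfd

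\rema Finite rank is needed. The finitely supported sequences with values in $\{0,1,2\}$ form a building of type $\bigoplus_{\N}\mathbb Z/2$, in which an apartment takes only two values in each coordinate. Let $c_i$ begin with $i$ ones and $d_j$ with $j$ twos, the other entries being zero. For $j>i$, no apartment contains $c_i$, $c_{i+1}$ and $d_j$.

\subsection{The ray of an ultrafilter}

The sets $Q(u)$ in the next proof are the combinatorial sectors of Caprace and L\'ecureux, and the fact that any two of them meet is proved in \cite[\S2]{CL}.

\begin{lem}\label{lem:ultra}
For every ultrafilter $\omega$ on $W$, there is a ray in $W$ such that a root belongs to $\omega$ if and only if it contains a tail of this ray.
\end{lem}
\demo For $u\in W$, write $q\le_uq'$ if $q\in[u,q']$. This is a translate of the weak order, so two elements with a common upper bound have a least one \cite[Theorem 3.2.1]{BB}. Hence
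\[Q(u)=\{q\in W\mid q\le_uv\text{ for $\omega$-almost all }v\}\]
is a directed lower set for $\le_u$. For $q\in Q(u)$ we have $Q(q)=\{q'\in Q(u)\mid q\le_uq'\}$. It follows that the relation ``$Q(u)$ meets $Q(u')$'' is transitive. It holds for adjacent chambers, since one side of the wall between them belongs to $\omega$, and then one of the two chambers lies in the sector of the other. So it holds for all pairs.

If $Q(1)$ has a largest element, take the constant ray at that element. Otherwise the countable set $Q(1)$ contains a cofinal increasing sequence, which we complete to a minimal gallery. In both cases $Q(q)$ contains a tail of the ray for every $q\in Q(1)$.

Let $\alpha\in\omega$ be a root. Choose $u\in\alpha$ and $q\in Q(1)\cap Q(u)$. Then $Q(q)\subset Q(u)\subset\alpha$ by convexity of $\alpha$, so $\alpha$ contains a tail. If $\alpha\notin\omega$, apply this to $-\alpha$.\cqfd

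\section{Construction of $\ib$}\label{s:constr}

\subsection{The obstruction}

\begin{prop}\label{prop:nec}
If some Hausdorff space $Y\supset\I$ satisfies \textup{(E1)}, then $\Sb$ satisfies \textup{(F)}.
\end{prop}
\demo Let $\phi$ be a chart and $w\in W$. The maps $\phi_Y$ and $(\phi w)_Y$ are homeomorphisms onto the closure of the same apartment. So $\phi_Y^{-1}(\phi w)_Y$ is a homeomorphism of $\Sb$ extending $w$.

If $s$ is thick, there are charts $\phi,\phi_1,\phi_2$ as in Lemma \ref{lem:tripod}. By continuity, the three equalities of that lemma hold on the closures of the roots. For $a\in\ol{\alpha_s}\cap\ol{-\alpha_s}$, they give
\[\phi_Y(sa)=(\phi_1)_Y(a)=(\phi_2)_Y(a)=\phi_Y(a).\]
Since $\phi_Y$ is injective, $sa=a$.\cqfd

From now on we assume that $\Sb$ satisfies (F).

\subsection{Retractions of a compactified apartment}

For a ray $\Gamma$ in $W$, let $C_\Gamma$ be the intersection of the sets $\ol\alpha$, where $\alpha$ runs over the roots containing a tail of $\Gamma$.

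\begin{prop}\label{prop:g}
Every map $g=\rho_c\phi$ extends continuously to $\Sb$, and $g(a)\in Wa$ for all $a\in\Sb$. For every ray $\Gamma$ in $W$, some $w\in W$ agrees with $g$ both on a tail of $\Gamma$ and on $C_\Gamma$.
\end{prop}
\demo We argue by induction, using Lemma \ref{lem:rec}. Case (a) is immediate, as $C_{s\Gamma}=sC_\Gamma$.

In case (b), define $g$ to be $g_1s$ on $\ol{\alpha_s}$ and $g_2$ on $\ol{-\alpha_s}$. On the intersection of these closed sets, (F) gives $g_1(sa)=g_1(a)$. Also $g_1(a)=g_2(a)$ there, because $g_1$ and $g_2$ agree on $\ol{\alpha_s}$. So $g$ is well defined and continuous, and $g(a)\in Wa$. One of the roots $\pm\alpha_s$ contains a tail of $\Gamma$, and its closure contains $C_\Gamma$. The last assertion therefore follows from the same assertion for $(g_1,s\Gamma)$ or for $(g_2,\Gamma)$.\cqfd

\subsection{The set $\ib$}

We identify $\I$ with a subspace of the product $\Sb^{\,\C}$ by $x\mapsto(\rho_c(x))_{c\in\C}$, and we write $\rho_c$ for the coordinates of this product. By Proposition \ref{prop:g}, every chart extends to a continuous map $\phi:\Sb\to\Sb^{\,\C}$. The identity $\rho_{\phi(u)}\phi=u^{-1}$ holds on $\Sb$ by density, so this map is injective. Its image is called a \emph{compactified apartment}.

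\begin{defin}
$\ib$ is the union of the compactified apartments.
\end{defin}

\begin{lem}\label{lem:basic}
Let $\phi,\psi$ be charts.
\begin{enumerate}
\item If $\phi$ and $\psi$ agree at some $u\in W$, and $\phi(a)=\psi(b)$ with $a,b\in\Sb$, then $a=b$.
\item If $\phi$ and $\psi$ agree on a tail of a ray $\Gamma$, they agree on $C_\Gamma$.
\item For every chamber $c$, the map $\A_c\times\Sb\to\ib$ is surjective.
\end{enumerate}
\end{lem}
\demo For 1, apply $\rho_{\phi(u)}$. For 2, the elements of $W$ that Proposition \ref{prop:g} attaches to $\rho_c\phi$ and to $\rho_c\psi$ agree on a tail of $\Gamma$, so they are equal. Hence all coordinates of $\phi$ and $\psi$ agree on $C_\Gamma$.

For 3, take a point $\phi(a)$ with $\phi(1)\ne c$, and choose $e$ and $s$ as in the proof of Lemma \ref{lem:rec}. The point is $(\phi s)(sa)$ if $e=\phi(s)$. Otherwise it is $\phi_1(sa)$ or $\phi_2(a)$. In each case the new chart sends $1$ to $e$, and we conclude by induction on $\dist(c,\phi(1))$.\cqfd

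\section{The topology of $\ib$}\label{s:top}

\subsection{Compactness}

We give $\ib$ the topology induced by the product. The retractions $\rho_c:\ib\to\Sb$ are then continuous.

\begin{thm}\label{th:exist}
The space $\ib$ is an extension of $\Sb$, and $\I$ is open in it. It is compact if and only if $\I$ is locally finite. In all cases its closure in $\Sb^{\,\C}$ is a compact extension.
\end{thm}
\demo The space $\ib$ is Hausdorff, $\I$ is dense in it, and (E1) holds. By Lemma \ref{lem:rec}, each coordinate $(\phi,a)\mapsto\rho_c\phi(a)$ is locally independent of $\phi$. It is continuous in $a$, so (E2) holds. The same facts hold for the closure of $\ib$. Since $\rho_c\phi(a)\in Wa$, the subset $\I$ of $\ib$ equals $\rho_c^{-1}(\Sigma)$, which is open.

If $\I$ is locally finite, then $\A_c$ is a closed subset of the product of the finite sets $\{d\mid\delta(c,d)=w\}$, $w\in W$. So $\A_c$ is compact, and so is $\ib$ by Lemma \ref{lem:basic}(3).

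Conversely, suppose $\ib$ is compact, and choose $k\in K$ with $W_k$ trivial. The fibre of $\rho_c$ over $(s,k)$ is compact. It consists of the points $(d,k)$ with $\delta(c,d)=s$. Each of them is isolated in the fibre, because $\rho_d$ sends $(d,k)$ to $(1,k)$ and all the others to $(s,k)$. So every panel is finite.\cqfd

With Proposition \ref{prop:nec} and Lemma \ref{lem:fold}, this proves part 1 of Theorem \ref{main}. If $\I$ is locally finite, then $\C$ is countable, so $\ib$ is metrizable exactly when $\Sb$ is.

\subsection{Automorphisms and domination}

Let $\Aut(\I)$ be the group of isometries of $\C$ onto itself, with the topology of pointwise convergence.

\begin{prop}\label{prop:funct}
The group $\Aut(\I)$ acts continuously on $\ib$. If $\Sb$ and $\Sb'$ satisfy \textup{(F)}, then the identity of $\Sigma$ extends continuously to $\Sb\to\Sb'$ if and only if the identity of $\I$ extends continuously to $\ib\to\ib'$.
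\end{prop}
\demo The group acts by permuting coordinates: $\rho_c(gx)=\rho_{g^{-1}c}(x)$. This action is continuous because $g\mapsto g^{-1}c$ is locally constant. A map $\Sb\to\Sb'$ extending the identity commutes with each $\rho_c\phi$, by density. Applied to all coordinates, it therefore sends $\ib$ to $\ib'$. For the converse, restrict to the closure of an apartment.\cqfd

\section{Uniqueness of the construction}\label{s:uniq}

\subsection{Rays leading to a point}

\begin{defin}
A ray $\Gamma$ in $W$ leads to $a\in\Sb$ if $a\in\ol E$ whenever $E$ is a finite intersection of roots containing tails of $\Gamma$.
\end{defin}

For every $a\in\Sb$ there is such a ray. To each neighbourhood of $a$, attach the set of chambers of $\Sigma$ that meet it. These sets form a filter base on $W$. If $\omega$ is an ultrafilter containing them, then $a\in\ol E$ for all $E\in\omega$. So the ray given by Lemma \ref{lem:ultra} leads to $a$.

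\begin{lem}\label{lem:germ}
Let $Y$ be an extension of $\Sb$, and let $\Gamma$ lead to $a$. If two charts $\phi$ and $\chi$ agree on a tail of $\Gamma$, then $\phi_Y(a)=\chi_Y(a)$.
\end{lem}
\demo Write $\Gamma=(q_n)$, and let $B\subset W$ be finite. By \eqref{eq:tail}, we can choose $q=q_n$ such that $\phi(q)=\chi(q)$ and $q\in[u,q_m]$ for all $u\in B$ and $m\ge n$. Only finitely many roots contain $q$ without containing $B$. Each of them contains $q_m$ for all $m\ge n$, since its complement is convex. Let $E$ be their intersection. Then $a\in\ol E$.

For $u\in B$ and $v\in E$, no wall separates $q$ from both $u$ and $v$. Hence $q\in[u,v]$, and (B1) gives
\[\delta(\chi(u),\phi(v))=\delta(\chi(u),\chi(q))\,\delta(\phi(q),\phi(v))=u^{-1}v.\]
So $\chi|_B$ and $\phi|_E$ together define an isometry on $B\cup E$. Extend it to a chart $\phi_B$. Since $a\in\ol E$, we have $(\phi_B)_Y(a)=\phi_Y(a)$. As $B$ exhausts $W$, the charts $\phi_B$ tend to $\chi$, and (E2) gives the result.\cqfd

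\subsection{The theorem}

\begin{thm}\label{th:uniq}
Any two points of $\ib$ lie in a common compactified apartment. For every extension $Y$ of $\Sb$, the rule $\phi(a)\mapsto\phi_Y(a)$ defines an injection $\ib\to Y$. If $\I$ is locally finite, this map is a homeomorphism onto $Y$.
\end{thm}
\demo Let $\phi,\psi$ be charts and $a,b\in\Sb$. Choose rays leading to $a$ and $b$, and take $\chi$ and $w$ as in Corollary \ref{cor:two}. By Lemma \ref{lem:germ}, in every extension $Y$ we have
\[\phi_Y(a)=\chi_Y(a)\qquad\text{and}\qquad\psi_Y(b)=\chi_Y(wb).\]
Taking $Y=\ib$ gives the first assertion. Moreover $\phi_Y(a)=\psi_Y(b)$ if and only if $a=wb$, and this condition does not depend on $Y$. So the map $\ib\to Y$ is well defined and injective.

If $\I$ is locally finite, $\A_c\times\Sb\to\ib$ is a continuous surjection between compact Hausdorff spaces, hence a quotient map. By (E2), the map $\ib\to Y$ is then continuous. Its image is compact and contains $\I$, so it is all of $Y$.\cqfd

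This completes part 2 of Theorem \ref{main}. Part 3 follows from Proposition \ref{prop:funct} and the next corollary.

\begin{cor}\label{cor:G}
Let $\I$ be locally finite, and let $G$ be a closed subgroup of $\Aut(\I)$ acting transitively on $\A$. Let $Y$ be any compactification of $\I$ on which $G$ acts continuously. Then the closure of an apartment in $Y$ satisfies \textup{(F)}, and $Y$ is the associated space $\ib$.
\end{cor}
\demo Fix a chart $\phi_0$, and use it to identify the closure of $\phi_0(\Sigma)$ with a compactification of $\Sigma$. Every chart has the form $g\phi_0$, so (E1) holds. Proposition \ref{prop:nec} then gives (F).

For each chamber $c$, the set $G^c=\{g\in G\mid g\phi_0(1)=c\}$ is a coset of a chamber stabilizer, so it is compact. It maps continuously onto $\A_c$. Hence $G^c\times\Sb\to\A_c\times\Sb$ is a quotient map. As the sets $\A_c$ are open in $\A$, the continuity of the action gives (E2). Now apply Theorem \ref{th:uniq}.\cqfd

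\rema The corollary applies to the Bruhat--Tits building of a semisimple group over a non-archimedean local field, with $G$ the type-preserving part of the image of the group of rational points.

When $Y$ is metrizable, it is enough to assume that each element of $G$ extends to a homeomorphism of $Y$. Indeed, evaluation on a countable dense subset of $\I$ is a continuous injection of the Polish group $\operatorname{Homeo}(Y)$ into $Y^{\N}$, hence a Borel embedding. So $G\to\operatorname{Homeo}(Y)$ is Borel, and a Borel homomorphism of Polish groups is continuous \cite[15.2 and 9.10]{Kec}.

\medskip
\rema Neither hypothesis in the uniqueness statement can be dropped. If some panel is infinite, Theorem \ref{th:exist} gives two extensions, one compact and one not.

To see that (E2) is needed, let $\I$ be a thick locally finite tree and $\Sb=[-\infty,+\infty]$. Take a half-line with end $\xi$, and let $x_n$ be a vertex off the half-line and adjacent to its $n$-th vertex. Let $h:\I\to[0,1]$ be continuous, equal to $1$ at the $x_n$, and zero at distance at least $1/2$ from them. A line contains at most two of the $x_n$, so $h$ has compact support on each apartment. The closure of the graph of $h$ in $\ib\times[0,1]$ is therefore a compactification satisfying (E1). Its point $(\xi,1)$ lies in the closure of no apartment.

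\subsection{Comparison with earlier constructions}

Here $\I$ is affine and locally finite. First let $\Sb$ be defined by a fan. Charignon proves that his space is compact, that the retractions extend continuously to it, and that any two of its points lie in the closure of an apartment \cite[\S\S6.5--6.7]{Cha}. So the retractions embed it in $\Sb^{\,\C}$, with image the closure of $\I$, which is $\ib$. By Theorem \ref{th:uniq}, it is the only extension of $\Sb$, whether or not $\I$ comes from a group.

Now let $\nu$ be an invariant norm as in \S\ref{ss:ex}. Define $d_\nu$ on $\I$ by $d_\nu(\phi(x),\phi(p))=\nu(p-x)$. The polyhedral case of the next statement is the subject of \cite{Bri}, for symmetric norms, and of the programme announced in \cite{CKS}. See \cite{HSWW} for symmetric spaces.

\begin{cor}
For every invariant norm $\nu$, the closure in $C(\I)/\R$ of the classes of the functions $d_\nu(\cdot,p)$, $p\in\I$, is the extension $\ib$ of $\Sb_\nu$.
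\end{cor}
\demo For $x$ in a closed chamber $c$, we have $d_\nu(x,p)=\nu(\rho_c(p)-\rho_c(x))$. So the restriction of $d_\nu(\cdot,p)$ to $c$, modulo constants, extends to a continuous function of $p\in\ib$. Adjacent closed chambers meet, so convergence modulo constants on each chamber implies convergence in $C(\I)/\R$. We thus get a continuous map $H:\ib\to C(\I)/\R$ whose image is the closure in question.

By density, $H(\phi(a))\circ\phi$ is the class $a\in\Sb_\nu$. So $H$ is injective on each compactified apartment. By Theorem \ref{th:uniq} it is injective, and since $\ib$ is compact it is a homeomorphism onto its image.\cqfd

\section{Description of $\ib$}\label{s:descr}

\subsection{Intersections of compactified apartments}

For $a\in\Sb$, let $\Cl(a)$ be the intersection of the sets $\ol\alpha$ that contain $a$. It plays the role of the closed facet of $a$. If $\Gamma$ leads to $a$, then $\Cl(a)\subset C_\Gamma$. The first incidence axiom for $\ib$ is in Theorem \ref{th:uniq}, and here is the second.

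\begin{prop}\label{prop:axiom}
If $\phi(a)$ and $\phi(b)$ lie in $\psi(\Sb)$, there is $w\in W$ such that $\phi=\psi w$ on $\Cl(a)\cup\Cl(b)$.
\end{prop}
\demo Write $\phi(a)=\psi(a')$ and $\phi(b)=\psi(b')$. Apply Corollary \ref{cor:two} to rays leading to $a$ and to $b'$. Replacing $\psi$ by another chart with the same image, we may assume that the element of $W$ it provides is $1$. By Lemma \ref{lem:basic}(2), the chart $\chi$ agrees with $\phi$ on $\Cl(a)$ and with $\psi$ on $\Cl(b')$. It also agrees with each of them at some chamber. So Lemma \ref{lem:basic}(1) gives $a'=a$ and $b'=b$. This proves the proposition when $a=b$.

In general, that special case shows that $\chi(\Cl(a))=\phi(\Cl(a))$ lies in $\psi(\Sb)$. By Lemma \ref{lem:basic}(1), $\chi=\psi$ on $\Cl(a)$. In the same way $\chi=\phi$ on $\Cl(b)$. Hence $\phi=\psi$ on both sets.\cqfd

\subsection{Fa\c cades}

Fix a $W$-invariant partition of $\Sb$ into connected subsets, called \emph{strata}. Say that $x,y\in\ib$ are equivalent if, for every chamber $c$, the points $\rho_c(x)$ and $\rho_c(y)$ lie in the same stratum. Following \cite{Cha}, we call the classes \emph{fa\c cades}.

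\begin{prop}\label{prop:facade}
Let $Z$ be a fa\c cade.
\begin{enumerate}
\item The intersection of $Z$ with $\phi(\Sb)$ is either empty or equal to $\phi(F)$ for a stratum $F$. The strata so obtained lie in one $W$-orbit. We call the sets $\phi(F)$ the apartments of $Z$.
\item Any two points of $Z$ lie in an apartment of $Z$. If two apartments $\phi(F)$ and $\psi(F')$ of $Z$ contain $\phi(a)$ and $\phi(b)$, there is $w\in W$ with $wF=F'$ and $\phi=\psi w$ on $\Cl(a)\cup\Cl(b)$.
\item If $\I$ is locally finite, the closure of $Z$ is the union of the closures of its apartments.
\end{enumerate}
\end{prop}
\demo We first show, by induction with Lemma \ref{lem:rec}, that each $g=\rho_c\phi$ maps every stratum $F$ into a single stratum. Only case (b) needs an argument. Each of the sets $F\cap\ol{\alpha_s}$ and $F\cap\ol{-\alpha_s}$ is mapped into a single stratum. If both are non-empty, they meet, because $F$ is connected. So the two target strata coincide.

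Since $\rho_{\phi(1)}\phi$ is the identity, it follows that $\phi(a)$ and $\phi(b)$ are equivalent exactly when $a$ and $b$ lie in the same stratum. Let $F_c$ be the stratum containing $\rho_c(Z)$. If $\phi(F)\subset Z$, then $F$ is a translate of $F_c$, because $\rho_c\phi(a)\in Wa$. This proves 1. Assertion 2 now follows from Theorem \ref{th:uniq} and Proposition \ref{prop:axiom}.

For 3, let $\mathcal B$ be the set of $\phi\in\A_c$ such that $\rho_d\phi(F_c)\subset F_d$ for all chambers $d$. By Lemma \ref{lem:rec} it is closed in $\A_c$, hence compact. By Lemma \ref{lem:basic}(3), $Z$ is the image of $\mathcal B\times F_c$. So its closure is the image of $\mathcal B\times\ol{F_c}$.\cqfd

\subsection{The affine case}

\begin{thm}
Let $\I$ be affine and $\Sb$ foldable. Suppose that the translation group $V$ of $\Sigma$ acts continuously on $\Sb$, with connected stabilizers. Take the $V$-orbits as strata. Then every fa\c cade is an affine building, possibly not essential.
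\end{thm}
\demo The partition into $V$-orbits is $W$-invariant, since $W$ normalizes $V$. Let $F$ be an orbit and $U$ the common stabilizer of its points. Then $U$ is a linear subspace, and $F$ is a Euclidean affine space under $V/U\simeq U^\perp$. Let $\alpha$ be a root and $r=r_\alpha$. By Lemma \ref{lem:fold}, and because $r$ exchanges $\ol\alpha$ and $\ol{-\alpha}$, the fixed set of $r$ is $\ol\alpha\cap\ol{-\alpha}$.

If $rF\ne F$, then $F$ misses this fixed set. Being connected, $F$ lies in one of $\ol\alpha$, $\ol{-\alpha}$ and misses the other. If $rF=F$, then the linear part of $r$ preserves $U$, and there are two cases.
\begin{itemize}
\item The normal to the wall lies in $U$. Then $r$ acts on $F$ as a translation whose square is trivial. So $r$ fixes $F$ pointwise, and $F\subset\ol\alpha\cap\ol{-\alpha}$.
\item The normal to the wall lies in $U^\perp$. Then $r$ acts on $F$ as the reflection in a hyperplane. By connectedness of the two open half-spaces, $\ol\alpha\cap F$ and $\ol{-\alpha}\cap F$ are the two closed half-spaces.
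\end{itemize}
The hyperplanes of the second case are permuted by the stabilizer of $F$ in $W$, and they have finitely many directions. Reflections in parallel walls of $\Sigma$ differ by a translation normal to these walls. So whenever a wall gives a hyperplane of $F$, all parallel walls do, with the same spacing as in $\Sigma$. These hyperplanes therefore form a locally finite family, and make $F$ an affine Coxeter complex. The closed facet of $a\in F$ is $\Cl(a)\cap F$.

An element of $W$ mapping one stratum to another is an isomorphism of these complexes. The building axioms are now the first two assertions of Proposition \ref{prop:facade}.\cqfd

\rema For a fan, the orbits are the quotients of $\Sigma$ by the spans of the cones, and we recover the buildings at infinity of \cite[\S8]{Cha}. The theorem also applies to every $\Sb_\nu$. Indeed, suppose a horofunction $h$ satisfies $h(\cdot+v)=h+t$. Then each function $\tau\mapsto h(x+\tau v)-\tau t$ is convex and periodic, hence constant, so the whole line $\R v$ fixes the class of $h$. Finally, the hypotheses are stable under joins, since the stabilizers in a join are intersections of linear subspaces.

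\end{document}
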